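# A short proof of the classification of characteristic polynomials of abelian threefolds over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haloui determined which sextics are Weil polynomials, and which irreducible Weil sextics come from abelian threefolds. Marseglia corrected the first result in boundary cases. We give short proofs of both. The first follows from the discriminant of a cubic and the signs of the coefficients in one identity. The second follows from the Honda–Tate theorem and Gauss's lemma, with four of its five cases treated at once.

## 1. Statements and previous work

Let $q=p^n$ with $p$ prime, let $a_0=1$ and $a_1,a_2,a_3\in\mathbb Z$, and put
$$P(t)=t^6+a_1t^5+a_2t^4+a_3t^3+qa_2t^2+q^2a_1t+q^3 .$$
A *Weil polynomial* is a monic integer polynomial whose roots can be listed as $\omega_1,\bar\omega_1,\dots,\omega_g,\bar\omega_g$ with $|\omega_i|=\sqrt q$. The characteristic polynomial of Frobenius of an abelian threefold over $\mathbb F_q$ is a Weil polynomial of the form $P$.

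Haloui's classification consists of two theorems [H, Theorems 1.1 and 1.4]. To state the first, set
$$D=a_1^2-3a_2+9q,\qquad S=2a_1^3-9a_1a_2-27qa_1+27a_3,$$
and consider the conditions
$$S^2\le 4D^3,\tag{R}$$
$$|a_1|\le 6\sqrt q,\qquad 4\sqrt q\,|a_1|\le a_2+9q,\qquad |a_3+2qa_1|\le 2\sqrt q\,(a_2+q).\tag{L}$$

**Theorem A** (Haloui, corrected by Marseglia).

1. *$P$ is a Weil polynomial if and only if (R) and (L) hold.*
2. *$P$ is a Weil polynomial without real roots if and only if (R) holds and all three inequalities (L) hold strictly.*
3. *If $q$ is not a square, the Weil sextics with a real root are the polynomials $(t^2-q)^2(t^2+\beta t+q)$ with $\beta\in\mathbb Z$ and $|\beta|<2\sqrt q$. If $q$ is a square, they are the sextics $(t+\sqrt q)^{2j}(t-\sqrt q)^{2k}Q(t)$, where $j+k\geq1$ and $Q$ is $1$ or a Weil polynomial without real roots.*

These are the inequalities of [H]. The strict form of (L) consists of conditions (1), the left half of (2), and (4) of [H, Theorem 1.1]. Condition (R) says that $D\ge0$ and $|S|\le2D^{3/2}$, that is,
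$$a_2\le \frac{a_1^2}{3}+3q,\qquad \Bigl|a_3+\frac{2a_1^3}{27}-\frac{a_1a_2}{3}-qa_1\Bigr|\le\frac2{27}\,(a_1^2-3a_2+9q)^{3/2}.$$
These are the right half of (2), and (3).

For square $q$, the statement in [H] omits some polynomials with real roots, for example $(t+2)^6$ for $q=4$. Theorem A is the corrected statement, which is the first Main Theorem of [M]. That paper is based on a master's thesis of J. J. Lin.

For the second theorem, let $v$ be the valuation on $\overline{\mathbb Q}_p$ normalized by $v(q)=1$. Thus $v=v_p/n$.

**Theorem B** (Haloui). *Suppose that $P$ is an irreducible Weil polynomial. It is the characteristic polynomial of an abelian threefold over $\mathbb F_q$ if and only if it satisfies both conditions in one row of the table. The last column gives the $p$-rank, and in row 5 the threefold is supersingular.*

| Row | Valuation condition | Over $\mathbb Q_p$, $P$ has | $p$-rank |
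|---|---|---|---|
| 1 | $v(a_3)=0$ | (no condition) | 3 |
| 2 | $v(a_2)=0,\ v(a_3)\ge\frac12$ | no root of valuation $\frac12$ | 2 |
| 3 | $v(a_1)=0,\ v(a_2)\ge\frac12,\ v(a_3)\ge1$ | no root of valuation $\frac12$ | 1 |
| 4 | $v(a_1)\ge\frac13,\ v(a_2)\ge\frac23,\ v(a_3)=1$ | no root | 0 |
| 5 | $v(a_1)\ge\frac12,\ v(a_2)\ge1,\ v(a_3)\ge\frac32$ | no factor of degree 1 or 3 | 0 |

### Earlier proofs, and what is new

The statements are known. The contribution of this note is to simplify their proofs.

**Theorem A.** Haloui uses Robinson's method, which controls the roots of a polynomial through those of its successive derivatives. The key lemma is only sketched in [H]. Marseglia [M, §§2–3] makes the method rigorous when roots may coincide. He proves a real-rootedness criterion using Rolle's theorem, a count of multiplicities, a perturbation and interlacing. He applies it in degree 2 and then in degree 3, where the cubic is evaluated at its critical points, written with radicals.

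We separate the reality of the roots from their location. Reality is (R), by the discriminant. Once the roots are real, location is (L), because a monic polynomial with nonnegative coefficients has no positive root. No derivatives, critical values or perturbations are needed. Repeated roots need no separate treatment, and the weak and strict statements are proved together.

**Theorem B.** Haloui lists the admissible Newton polygons and examines each in turn. The same method is used in higher dimensions in [Ha] and [CLMYY]. We use a single identity, (4) below. It shows that rows 1, 2, 3 and 5 are one statement with the $p$-rank as a parameter.

Section 4, which is not needed for the two theorems, proves the three auxiliary propositions of [H]. It does so without the results of Maisner–Nart [MN] and Nart–Ritzenthaler [NR] used there.

The tools are classical. The passage to a cubic and to the numbers $2\sqrt q\pm x_i$ is already in [H]. The sign test is the trivial case of Descartes' rule, and is used as a necessary condition in the enumeration algorithm of [DKRV, §3.1]. Gauss's lemma for a rescaled variable is the standard dual form of the theory of Newton polygons, but we use none of that theory.

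## 2. Proof of Theorem A

Define $x_1,x_2,x_3\in\mathbb C$ by
$$f(y):=y^3+a_1y^2+(a_2-3q)y+(a_3-2qa_1)=\prod_i(y+x_i).$$
Then
$$P(t)=t^3f(t+q/t)=\prod_i(t^2+x_it+q).\tag{1}$$
Put $c=2\sqrt q$. The roots of $t^2+xt+q$ have modulus $\sqrt q$ exactly when $x\in[-c,c]$. They are then complex conjugates, and they are real exactly when $x=\pm c$. So $P$ is a Weil polynomial if and only if all $x_i$ lie in $[-c,c]$. It is one without real roots if and only if they all lie in $(-c,c)$.

**Reality.** We have
$$27f\Bigl(\frac{z-a_1}{3}\Bigr)=z^3-3Dz+S,\tag{2}$$
which has discriminant $27(4D^3-S^2)$. A monic real cubic with real roots has nonnegative discriminant. One with roots $u,w,\bar w$, where $w\notin\mathbb R$, has discriminant $|u-w|^4(w-\bar w)^2<0$. Hence the $x_i$ are all real if and only if (R) holds.

**Location.** Real numbers $y_i$ are all nonnegative (respectively positive) if and only if the coefficients of $\prod(T+y_i)$ are. Indeed, a monic polynomial with such coefficients cannot vanish at $T>0$ (respectively $T\geq0$), and the other direction is clear. Apply this to $y_i=c\pm x_i$. Expanding $\pm f(\pm(T+c))$ gives
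$$\prod_i(T+c\pm x_i)=T^3+\bigl(6\sqrt q\pm a_1\bigr)T^2+\bigl(a_2+9q\pm4\sqrt q\,a_1\bigr)T+2\sqrt q\,(a_2+q)\pm(a_3+2qa_1).$$
The coefficients are nonnegative for both signs exactly when (L) holds. They are positive for both signs exactly when (L) holds strictly. This proves parts 1 and 2.

**Real roots.** Suppose that $P$ is a Weil polynomial and some $x_i$ equals $\pm c$. If $q$ is a square, divide (1) by all its factors $t^2\pm ct+q=(t\pm\sqrt q)^2\in\mathbb Z[t]$ to obtain $Q$.

If $q$ is not a square, the integer polynomial $f$ has both conjugates $c$ and $-c$ as roots, so the $x_i$ are $c,-c,a_1$. Then (1) reads $P=(t^2-q)^2(t^2+a_1t+q)$, and $|a_1|<c$ because $c$ is irrational. Conversely, the polynomials in part 3 are clearly Weil polynomials with a real root. ∎

## 3. Proof of Theorem B

As in [H], the link with abelian varieties is the following theorem [WM, Theorems 8 and 9].

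**Honda–Tate theorem.** *Isogeny classes of simple abelian varieties over $\mathbb F_q$ correspond bijectively to monic irreducible $h\in\mathbb Z[t]$ whose roots all have modulus $\sqrt q$. The class attached to $h$ has characteristic polynomial $h^e$ for some $e\ge1$. If $h$ has a real root, the dimension is 1 or 2. Otherwise $e$ is the least common denominator of the numbers $v(F(0))$, where $F$ runs over the monic irreducible factors of $h$ over $\mathbb Q_p$.*

Recall also that the $p$-rank is the number of Frobenius eigenvalues of valuation $0$, and that a variety is supersingular exactly when all its eigenvalues have valuation $\frac12$.

Our irreducible sextic $P$ has no root $\pm\sqrt q$, and a variety with irreducible characteristic polynomial is simple. So we must decide when $e=1$ for $h=P$. The roots of an irreducible factor $F$ over $\mathbb Q_p$ have a common valuation $\lambda$, and $v(F(0))=\lambda\deg F$.

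By (1), read over $\overline{\mathbb Q}_p$, the roots of $P$ form three pairs $\pi_i,\ q/\pi_i$. Label them so that $\lambda_i:=v(\pi_i)\in[0,\frac12]$, and let $r$ be the number of $\lambda_i$ equal to $0$.

### Step 1. The factorization conditions

Suppose that $e=1$ and $0<\lambda_i<\frac12$ for some $i$. At most three roots have valuation below $\frac12$, so $\pi_i$ has degree $d\le3$ over $\mathbb Q_p$. The integer $d\lambda_i$ lies strictly between $0$ and $d/2$. This forces $d=3$ and $\lambda_i=\frac13$. Therefore $e=1$ implies one of
$$\text{(I) every }\lambda_i\text{ is }0\text{ or }\tfrac12,\qquad\qquad\text{(II) every }\lambda_i\text{ is }\tfrac13 .$$

Under (I), the roots of valuation $\frac12$ form a factor $H\in\mathbb Q_p[t]$ of degree $6-2r$. Then $e=1$ if and only if $H$ has no factor of odd degree. By passing to the complementary factor, it suffices to exclude odd degrees at most $3-r$. For $r=3,2,1,0$ this is the factorization condition of rows 1, 2, 3, 5.

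Under (II), $P$ is a product of two cubics over $\mathbb Q_p$, whose roots have valuations $\frac13$ and $\frac23$ respectively. Then $e=1$ if and only if both are irreducible, that is, $P$ has no root in $\mathbb Q_p$. This is the factorization condition of row 4.

### Step 2. The valuation conditions

It remains to express (I) and (II) in terms of the $a_k$. Counting the nonzero roots of $P\equiv t^3(t^3+a_1t^2+a_2t+a_3)\pmod p$ gives
$$r=\max\{k: v(a_k)=0\}.\tag{3}$$

Gauss's lemma says that the least valuation of the coefficients of a polynomial is additive under products. For $s\in\{\frac13,\frac12\}$, choose $z\in\overline{\mathbb Q}_p$ with $v(z)=s$, and apply the lemma to
$$P(zt)=\prod_i(zt-\pi_i)(zt-q/\pi_i).$$
On the right, the $i$-th pair contributes $\min(s,\lambda_i)+s$. On the left, for $0\le k\le3$, the coefficient of $t^{6-k}$ has valuation $v(a_k)+(6-k)s$. The valuation of the coefficient of $t^k$ exceeds this by $(3-k)(1-2s)\ge0$. Subtracting $3s$ from both sides gives
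$$\sum_{i=1}^3\min(s,\lambda_i)=\min_{0\le k\le3}\bigl(v(a_k)+(3-k)s\bigr).\tag{4}$$

Condition (I) is equivalent to $\sum\lambda_i\ge(3-r)/2$. By (4) with $s=\frac12$, this means that $v(a_k)\ge(k-r)/2$ for all $k$. In view of (3), condition (I) holds with a given value of $r$ if and only if
$$v(a_r)=0\quad\text{and}\quad v(a_k)\ge\frac{k-r}{2}\ \text{ for } r<k\le3 .$$
For $r=3,2,1,0$ this is the valuation condition of rows 1, 2, 3, 5.

Condition (II) says that all $\lambda_i\ge\frac13$ and $\sum\lambda_i=1$. By (4) with $s=\frac13$, the first requirement means that $v(a_k)\ge k/3$ for all $k$. Given this, the terms with $k\le2$ in (4) with $s=\frac12$ exceed $1$. So the second requirement means that $v(a_3)=1$. This is the valuation condition of row 4.

Finally, the $p$-rank is $r$, and in row 5 all roots have valuation $\frac12$. ∎

## 4. The auxiliary propositions

The following are Propositions 1.2, 1.3 and 1.5 of [H]. With Theorems A and B they complete the description for simple threefolds. Non-simple threefolds are isogenous to products of varieties of lower dimension.

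**Proposition C** (Xing [X]). *The reducible characteristic polynomials of simple abelian threefolds are exactly the $(t^2+\beta t+q)^3$ with $\beta\in\mathbb Z$, $|\beta|<2\sqrt q$ and $v(\beta)=\frac13$.*

The last condition says that $3\mid n$ and $\beta=aq^{1/3}$ for an integer $a$ prime to $p$.

*Proof.* In dimension 3, the polynomial $h$ of the Honda–Tate theorem has no real root, so it has even degree. Hence $e>1$ forces $e=3$ and $h=t^2+\beta t+q$ with $|\beta|<2\sqrt q$.

For such an $h$, let the roots have valuations $\lambda\le1-\lambda$. If $\lambda=\frac12$, then $v(\beta)\ge\frac12$ and $e\le2$. If $\lambda<\frac12$, then $v(\beta)=\lambda$ and $h$ splits over $\mathbb Q_p$, so $e$ is the denominator of $\lambda$. Thus $e=3$ if and only if $v(\beta)=\frac13$. ∎

**Proposition D** (Haloui). *Let $P$ be a Weil polynomial, and put $\delta=S^2-4D^3$ and $U=(-S+\sqrt\delta)/2$. The following are equivalent:*

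- *$P$ is reducible over $\mathbb Q$;*
- *$f$ has a rational root;*
- *$\delta=0$, or $U$ is a cube in $\mathbb Q(\sqrt\delta)$.*

In the notation of [H], $\delta=729\Delta$ and $U=27u$, once the misprinted sign there is corrected to $\Delta=s^2+\frac4{27}r^3$.

*Proof.* A rational root of $f$ gives a quadratic factor of $P$, by (1). If $f$ has no rational root, then $x_1$ is real of degree 3, so $x_1\ne\pm c$. A root $\pi$ of $t^2+x_1t+q$ is then non-real, and $\mathbb Q(\pi)\supsetneq\mathbb Q(x_1)$ has degree 6. So $P$ is irreducible.

If $\delta=0$, then $f$ has a repeated root, which is rational. Otherwise $\delta<0$, so $U$ is non-real and $U\bar U=D^3$. Each cube root $w$ of $U$ satisfies $w\bar w=D$ and $w^3+\bar w^3=-S$. Hence the three distinct numbers $w+\bar w$ are the roots of (2). Such a number is rational exactly when $w$ is quadratic over $\mathbb Q$. Since $\mathbb Q(w)\supseteq\mathbb Q(U)=\mathbb Q(\sqrt\delta)$, this happens exactly when $w\in\mathbb Q(\sqrt\delta)$. ∎

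**Proposition E** (Haloui, after [NR]). *The irreducible characteristic polynomials of supersingular threefolds are given exactly by the following triples $(a_1,a_2,a_3)$, where $\varepsilon=\pm1$:*

- *$(\varepsilon\sqrt q,\ q,\ \varepsilon q\sqrt q)$, with $q$ a square and $7\nmid p^3-1$;*
- *$(0,\ 0,\ \varepsilon q\sqrt q)$, with $q$ a square and $3\nmid p-1$;*
- *$(\varepsilon\sqrt{7q},\ 3q,\ \varepsilon q\sqrt{7q})$, with $q$ an odd power of $7$;*
- *$(0,\ 0,\ \varepsilon q\sqrt{3q})$, with $q$ an odd power of $3$.*

*Proof.* Let $\pi$ be a root of such a polynomial $P$, and put $\zeta=\pi^2/q$. This number is integral away from $p$, and all its conjugates have valuation $0$ and modulus $1$. By Kronecker's theorem it is a root of unity. Its degree is 3 or 6, and Euler's function never takes the value 3. So $\zeta$ has order 7, 9, 14 or 18.

Write $\zeta=\pm\eta^2$ with $\eta$ of order $m\in\{7,9\}$, and let $\ell$ be the prime dividing $m$. Then $\mathbb Q(\pi)=\mathbb Q(\eta)$, whose only quadratic subfield is $\mathbb Q(\sqrt{-\ell})$. The element $\gamma=\pi/\eta$ of this field has square $\pm q$. This leaves two possibilities.

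- $q$ is a square and $\gamma=\pm\sqrt q$. Then $P=\gamma^6\Phi_m(t/\gamma)$, where $\Phi_m$ is the cyclotomic polynomial.
- $q$ is an odd power of $\ell$ and $\gamma^2=-q$. Then $P$ divides $q^6\Phi_m(-t^2/q)$. This is a difference of two squares in $\mathbb Z[t]$, namely
$$(t^2+q)^6-7qt^2(t^4+qt^2+q^2)^2\quad(m=7),\qquad (t^6+q^3)^2-3q^3t^6\quad(m=9).$$

These give the four types of triple.

Conversely, let $\pi$ be a root of any of these sextics. Then $\pi^2/q$ is a root of unity of degree 6. So the sextic is an irreducible Weil polynomial, its roots have valuation $\frac12$, and $\mathbb Q(\pi)$ is the $m$-th cyclotomic field. Thus $e=1$ exactly when the local degree of that field at $p$ is even.

This degree is 6 if $p=\ell$, and is otherwise the order of $p$ modulo $m$. So $e=1$ if and only if $p^3\not\equiv1\pmod m$. For $m=9$, this means $p\not\equiv1\pmod3$. ∎
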